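# Optimal coupling of the confined random walk with tilted random interlacements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the simple random walk on $\mathbb Z^d$, $d\ge3$, conditioned to remain in a domain of diameter of order $N$, either forever or up to a finite time. On a macroscopic inner set, we sandwich its local times up to time $t$ between those of tilted random interlacements at levels $(1\pm\varepsilon)u$, where $u\sim t/N^d$. The coupling fails with probability at most $C\exp(-c\varepsilon^2t/N^2)$, for all $t$ and $\varepsilon$. Before a fraction $2/d$ of the cover time of the inner set, this bound is optimal up to the constants for small $\varepsilon$, even if only the ranges are compared. In particular, $\varepsilon\gg N/\sqrt t$ is then necessary and sufficient. After that fraction no sprinkling is needed, and the two random sets are close in total variation. These results sharpen a theorem of Bouchot, and they also hold on the torus.

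## 1. Introduction

### 1.1 Random walks and random interlacements

The random interlacements $\mathscr I(u)$ of Sznitman [Szn10] describe the local picture left by a simple random walk (SRW) run for time $uN^d$ on the torus $(\mathbb Z/N\mathbb Z)^d$, $d\geq 3$. Černý and Teixeira [ČT16] showed that this description extends to macroscopic boxes: there, the range can be placed between $\mathscr I((1-\varepsilon)u)$ and $\mathscr I((1+\varepsilon)u)$ with high probability. The parameter $\varepsilon$ is called the *sprinkling*.

Bouchot [Bou24] obtained such a coupling for the walk conditioned never to leave a large domain, with tilted interlacements in place of $\mathscr I(u)$. We determine how much sprinkling this coupling requires, and how small its failure probability can be.

### 1.2 The confined walk and the conditioned walk

Let $D\subset\mathbb R^d$ and $B\subset\operatorname{Int}D$ each be the closure of a nonempty bounded connected open set with smooth boundary. Every compact subset of $\operatorname{Int}D$ lies in such a $B$. Write $B^r$ for the closed $r$-neighbourhood of $B$, and $E_N=(NE)\cap\mathbb Z^d$ for $E\subset\mathbb R^d$. Fix $a>0$ and a compact set $K\subset\operatorname{Int}D$ containing a neighbourhood of $B^a$.

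Let $\lambda_N$ and $\phi_N>0$ be the principal eigenvalue and eigenvector of the SRW killed outside $D_N$, with $\sum_x\phi_N(x)^2=N^d$. (If $D_N$ is disconnected, we keep its largest component.) The *confined walk* has law $\mathbf P^N$ and kernel
$$P(x,y)=\frac{\phi_N(y)}{2d\,\lambda_N\phi_N(x)}\mathbf 1_{x\sim y}.$$
It is reversible for $m=\lambda_N\phi_N^2$. Put $M=\lambda_NN^d$ and $\pi=m/M$.

Given an integer time $t$, our results concern either of the following walks $X$.

* **(W1)** The confined walk started from $\pi$.
* **(W2)** The SRW started from a point of $K_N\setminus B^a_N$ and conditioned to stay in $D_N$ up to a time $t'\in[t,\infty]$. For $t'=\infty$ this means the confined walk.

We write $\mathcal R(t)=\{X_0,\dots,X_t\}$, and $\ell_t(x)$ for the number of visits to $x$ up to time $t$. The entrance time in a set $A$ is $H_A$, and $\bar H_A=\inf\{k\ge1:X_k\in A\}$.

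### 1.3 Tilted random interlacements

As in [Bou24], let $\Psi=\phi_N$ on $B_N^a$ and $\Psi=1$ elsewhere. The *tilted walk*, with law $\mathbf P^\Psi$, is the walk on $\mathbb Z^d$ with conductances $\Psi(x)\Psi(y)/2d$. At sites of $B_N^a$ whose neighbours are all in $B^a_N$, its kernel and reversible measure are $P$ and $m$. We only use $m$ for the tilted walk at such sites.

Let $G(x,y)$ be its symmetric Green function, that is, the mean number of visits to $y$ from $x$ divided by the reversible measure of $y$. For $A\subset B_N$, put
$$e_A(x)=m(x)\mathbf P_x^\Psi(\bar H_A=\infty)\mathbf 1_{x\in A},\qquad \operatorname{cap}(A)=\sum_xe_A(x),\qquad \bar e_A=\frac{e_A}{\operatorname{cap}(A)}.$$
The last-exit decomposition reads
$$\sum_yG(x,y)e_A(y)=\mathbf P^\Psi_x(H_A<\infty).\tag{1.1}$$

The tilted interlacements [Tei09, LS14] form a Poisson process of trajectories with labels in $\mathbb R_+$. The labels of the trajectories that hit $A$ arrive at rate $\operatorname{cap}(A)$. From their entrance in $A$, these trajectories are independent tilted walks started from $\bar e_A$. Let $\ell^{\rm RI}_u(x)$ count the visits to $x$ by trajectories with label at most $u$, and let $\mathscr I_\Psi(u)=\{\ell_u^{\rm RI}>0\}$. Then
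$$\mathbb P(\mathscr I_\Psi(u)\cap A=\varnothing)=e^{-u\operatorname{cap}(A)}.\tag{1.2}$$

### 1.4 Main results

Throughout, $u=t/M$. Let $\operatorname{err}_N(t,\varepsilon)$ be the smallest probability, over all couplings of the three random sets, that the following inclusions fail:
$$\mathscr I_\Psi((1-\varepsilon)u)\cap B_N\ \subseteq\ \mathcal R(t)\cap B_N\ \subseteq\ \mathscr I_\Psi((1+\varepsilon)u)\cap B_N.\tag{1.3}$$
The main theorem of [Bou24] concerns (W1) and a ball $B$. It states that if $\delta\in(0,1)$ and $t/N^{2+\delta}\to\infty$, then $\operatorname{err}_N(t,N^{-\delta/4})\le C\exp(-cN^{c'})$ for some $c'>0$.

Below, $N$ is always large enough. This threshold and the positive constants $c,C$ depend only on $d,D,B,a,K$, and on $\eta$ where it appears. All three theorems hold for both (W1) and (W2).

**Theorem 1.1.** *For every $t\ge1$ and $\varepsilon\in(0,1)$, there is a coupling of $X$ and the tilted interlacements under which*
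$$\ell^{\rm RI}_{(1-\varepsilon)u}(x)\le\ell_t(x)\le\ell^{\rm RI}_{(1+\varepsilon)u}(x)\quad\text{for all }x\in B_N$$
*with probability at least $1-Ce^{-c\varepsilon^2t/N^2}$. In particular, $\operatorname{err}_N(t,\varepsilon)\le Ce^{-c\varepsilon^2t/N^2}$.*

Let $\varphi>0$ be the $L^2$-normalized principal Dirichlet eigenfunction of $D$, and let $g(0)$ be the Green function of the SRW at the origin. Set
$$t_N^*=\frac{2g(0)}{\min_B\varphi^2}\,N^d\log N.$$
By [Bou25], this is asymptotically $2/d$ times the cover time of $B_N$. We do not use that fact.

**Theorem 1.2.** *Let $\eta\in(0,1)$. For $N^2\le t\le(1-\eta)t_N^*$ and $0\le\varepsilon\le c$,*
$$\operatorname{err}_N(t,\varepsilon)\ge c\,e^{-C\varepsilon^2t/N^2}.$$

**Theorem 1.3.** *Let $\eta\in(0,1)$. For $t\ge(1+\eta)t_N^*$, the laws of $\mathcal R(t)\cap B_N$ and $\mathscr I_\Psi(u)\cap B_N$ are at total variation distance at most $N^{-\eta/3}$.*

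Thus, if $N^2\le t_N\le(1-\eta)t^*_N$ and $\varepsilon_N\to0$, then
$$\operatorname{err}_N(t_N,\varepsilon_N)\to0\quad\Longleftrightarrow\quad\varepsilon_N\sqrt{t_N}/N\to\infty,$$
whereas $\varepsilon_N=0$ suffices after $(1+\eta)t_N^*$. Under the hypotheses of [Bou24], the sprinkling can be lowered from $N^{-\delta/4}$ to $N^{-\delta/2}$. We do not determine the optimal sprinkling in the window $t=(1+o(1))t_N^*$, and we do not let $B$ approach $\partial D$ as $N$ grows.

**Remark 1.4 (finite horizon).** The case $t'=t$ of (W2) is the question that motivated [Bou24], where it was left open. Some restriction on the starting point is needed. A starting point in $B_N$ always belongs to $\mathcal R(t)$, but for $t=O(N^d)$ it is missed by $\mathscr I_\Psi(2u)$ with probability bounded below. For a starting point in $B^a_N$, our proof gives Theorem 1.1 provided the visits made before the first exit from $B_N^a$ are omitted in the upper inequality.

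**Remark 1.5 (the torus).** The three theorems also hold for the stationary SRW on $(\mathbb Z/N\mathbb Z)^d$ and standard interlacements. One takes $K\subset(0,1)^d$, $\lambda_N=1$ and $\phi_N=\varphi=\Psi\equiv1$. Indeed, the proofs for (W1) use only reversibility, the spectral gap and the local estimates of Sections 2.2 and 2.3, all of which hold on the torus.

### 1.5 Connection with other works

We use the soft local times of Popov and Teixeira [PT15], applied to excursions as in [ČT16, Bou24]. On the torus, Prévost, Rodriguez and Sousi [PRS23, Section 5] couple the local times with an error of the form $\exp(-c\varepsilon\sqrt{uN^{d-2}})$ times a polynomial factor.

In [ČT16, Bou24], the soft local time is controlled by a union bound over the endpoints of the excursions. That step can be avoided when the buffer around $B_N$ is so wide that all entrance laws nearly coincide, as in [CGPV13]. We avoid it for any fixed buffer, by writing the entrance densities as scalar products of bounded vectors and applying an inequality of Pinelis [Pin94].

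De Bernardini, Gallesco and Popov [BGP16, BGP18] removed the sprinkling for chains that are nearly i.i.d., by modifying the top layer of the soft local time construction. The proof of Theorem 1.3 uses a multiscale form of this idea, in which the small parameter comes from the sparseness of the vacant set. The proof of Theorem 1.2 refines the quasi-stationary approximation of hitting times [AB92] to second order. We know of no earlier form of Theorem 1.2, or of the threshold $t^*_N$ for this problem, even on the torus.

### 1.6 Organization of the paper

Section 2 collects the tools. Section 3 studies the excursions and proves the concentration of their soft local times. Theorems 1.1 and 1.3 are proved in Section 4, and Theorem 1.2 in Section 5.

## 2. Preliminary results

### 2.1 Soft local times

Let $\nu$ be a probability measure with full support on a countable set $\Sigma$. Let $\mathcal P$ be a Poisson process on $\Sigma\times\mathbb R_+$ with intensity $\nu\otimes dv$. We call $v$ the *height* of the point $(w,v)$.

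Given a probability density $\rho$ with respect to $\nu$, let $\xi$ be the least $s$ such that some point of $\mathcal P$ satisfies $v\le s\rho(w)$. By [PT15, Proposition 4.1], this point $(w,v)$ is a.s. unique, $\xi$ is a standard exponential variable, and $w$ has law $\rho\nu$. The other points, lowered by $\xi\rho$, form a copy of $\mathcal P$. These three objects are independent.

Now consider a process whose $k$-th step includes an element $w_k\in\Sigma$, with conditional density $\rho_k$ given the past. We generate $w_k$ by applying the above to the remaining points. We then sample the rest of the step from its conditional law, using independent randomness. The *soft local time* is
$$\Lambda_k=\sum_{i\le k}\xi_i\rho_i.$$
Let $\mathcal F_k$ be generated by the initial data, the first $k$ steps and $\xi_1,\dots,\xi_k$. The construction has two properties.

* The points used in the first $k$ steps are exactly those with $v\le\Lambda_k(w)$. The $k$-th one has height $\Lambda_k(w_k)$.
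* The unused points, lowered by $\Lambda_k$, form a copy of $\mathcal P$ independent of $\mathcal F_k$. This remains true when $k$ is a finite stopping time.

We also need two general inequalities. The first is [Pin94, Theorem 3.1]. Let $(d_k)$ be martingale differences in a Hilbert space and let $\theta>0$. If $\mathbb E[e^{\theta\|d_k\|}-1-\theta\|d_k\|\mid\mathcal F_{k-1}]\le b$ for all $k$, then
$$\mathbb P\Big(\max_{k\le l}\|d_1+\dots+d_k\|\ge z\Big)\le2e^{-\theta z}(1+b)^l.\tag{2.1}$$

Second, two Poisson processes with finite intensities $f\mu$ and $f'\mu$ have Hellinger affinity $\exp(-\frac12\int(\sqrt f-\sqrt{f'})^2d\mu)$. Their total variation distance is therefore at most
$$\Big(\int\frac{(f-f')^2}{f}\,d\mu\Big)^{1/2}.\tag{2.2}$$

### 2.2 Estimates on the confined walk

We use the convergence of the finite difference scheme for the Dirichlet Laplacian on a smooth domain; see [Wei58] and [BB24]. The $j$-th eigenvalue of the killed SRW is $1-\mu_j/(2dN^2)+o(N^{-2})$, where $\mu_1<\mu_2\le\cdots$ are the Dirichlet eigenvalues of $D$. Moreover, $\sup_{x\in D_N}|\phi_N(x)-\varphi(x/N)|\to0$.

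Consequently $\lambda_N^{-N^2}\le C$, $\phi_N\le C$ on $D_N$, $\phi_N\ge c$ on $K_N$, and the spectral gap of $P$ is at least $cN^{-2}$. If $\mathbf P_x$ is the law of the SRW and $w$ is a path of length $k$ from $x$ to $y$ in $D_N$, then
$$\mathbf P^N_x(w)=\lambda_N^{-k}\frac{\phi_N(y)}{\phi_N(x)}\,\mathbf P_x(w).\tag{2.3}$$

For functions on $D_N$, the symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\pi)$. Let $P_A$ be the kernel $P$ killed on $A$, and let $1-\gamma_A$ be its largest eigenvalue. By the Perron–Frobenius theorem, $\|P_A\|=1-\gamma_A$.

**Lemma 2.1.** *Let $x,y\in K_N$.*

1. *For $k\le2N^2$, $P^k(x,y)\le C(k+1)^{-d/2}e^{-c|x-y|^2/(k+1)}$.*
2. *For $k\ge N^2$, $\|P^k(x,\cdot)/\pi\|\le C$.*
3. *Starting from $x$ or from $\pi$, $\mathbf P^N(H_A>k)\le Ce^{-c\pi(A)k/N^2}$ for all $A\subset D_N$ and $k\geq 0$.*

*Proof.* The first bound follows from (2.3) and the Gaussian bound for the SRW. The square of the norm in the second is $P^{2k}(x,x)/\pi(x)$. This is non-increasing in $k$, and it is bounded at $k=N^2$ by the first bound.

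If $f$ vanishes on $A$, then $\operatorname{Var}_\pi f\ge\pi(A)\|f\|^2$. Hence $\gamma_A\ge c\pi(A)N^{-2}$. The third bound follows from the second one, the Markov property at time $N^2$ and the Cauchy–Schwarz inequality. ∎

### 2.3 Estimates on the tilted walk

The conductances of the tilted walk lie in $[c,C]$. The following standard estimates therefore hold uniformly in $N$; see [Del99, Bar17].

* A nonnegative harmonic function on a ball of radius $2R$ has comparable values on the concentric ball of radius $R$ (Harnack inequality). Consequently, bounded harmonic functions satisfy a scale-invariant Hölder estimate.
* The mean exit time from a ball of radius $R\geq 1$, starting from its centre, is of order $R^2$.
* $G(x,y)\asymp(1+|x-y|)^{2-d}$. By (1.1), $\operatorname{cap}(B_N)\asymp N^{d-2}$.

We write $\operatorname{cap}(x)$ for $\operatorname{cap}(\{x\})=1/G(x,x)$. As observed in [Bou25],
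$$\operatorname{cap}(x)=\varphi(x/N)^2/g(0)+o(1)\quad\text{uniformly in }x\in B_N.\tag{2.4}$$
Indeed, killing the walk at distance $R$ from $x$ changes $G(x,x)$ by $O(R^{2-d})$. For fixed $R$, the conductances within that distance are $\varphi(x/N)^2/2d+o(1)$.

Finally, let $A\subset B_N$ be the disjoint union of sets $A_i$. Evaluating $\sum_i\sum_{x,y}e_{A_i}(x)G(x,y)e_A(y)$ in two ways with (1.1), and using $e_{A_i},e_A\le m\le C$, gives
$$0\le\sum_i\operatorname{cap}(A_i)-\operatorname{cap}(A)\le C\sum_{i\ne j}\ \sum_{x\in A_i,\,y\in A_j}G(x,y).\tag{2.5}$$

## 3. Estimates for the coupling

### 3.1 Notation

Fix $r<a/4$ so small that $\{0<\operatorname{dist}(\cdot,B)<4r\}$ is a one-sided tubular neighbourhood of $\partial B$. We call its finitely many components *collars*. Put $U'=B_N^r$ and $U=B_N^{2r}$, and let $\partial U$ be the outer vertex boundary of $U$.

An *excursion* is a path started in $B_N$ and stopped when it leaves $U$. For $x\in B_N$, define
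$$e(x)=m(x)\mathbf P^N_x(H_{U^c}<\bar H_{B_N}),\qquad\kappa=\sum_xe(x),\qquad n=\kappa u.$$
Here $\kappa$ is the effective conductance between $B_N$ and $U^c$. It is at least $\operatorname{cap}(B_N)$, and a Lipschitz test function shows that it is at most $CN^{d-2}$. Thus
$$\kappa\asymp N^{d-2},\qquad n\asymp t/N^2.$$
Let $\nu$ be the law of an excursion started from $e/\kappa$, which is the same under $\mathbf P^N$ and $\mathbf P^\Psi$. Let $\Sigma$ be the support of $\nu$, and let $\omega$ be the law of the endpoint under $\nu$.

We attach to each process a sequence of excursions $w_k$, with endpoints $Y_k$ and *clocks* $\sigma_k$.

*For the walk*, let $\tau_0=H_{\partial U}$ and $Y_0=X_{\tau_0}$. The excursion $w_k$ starts at the first visit to $B_N$ after $\tau_{k-1}$, and it ends at time $\tau_k$. Put $\sigma_k=\kappa\tau_k/M$.

*For the interlacements*, list the trajectories that hit $B_N$ by increasing label, and list the successive excursions of each one in order. Let $\sigma_k$ be $\kappa$ times the label of $w_k$. Put $\sigma_0=0$ and $Y_0=\infty$.

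Time $t$ and level $u$ both correspond to clock $n$. For the confined walk and for the interlacements, the conditional law of $(w_k,\sigma_k-\sigma_{k-1})$ given the past depends only on $Y_{k-1}$. If $Y_{k-1}=y$, then $w_k$ starts at $x$ with probability
$$h(y,x)=\begin{cases}\mathbf P_y^N(X_{H_{B_N}}=x)&\text{(confined walk)},\\[2pt]\mathbf P^\Psi_y(H_{B_N}<\infty,\ X_{H_{B_N}}=x)+\mathbf P_y^\Psi(H_{B_N}=\infty)\,\bar e_{B_N}(x)&\text{(interlacements)},\end{cases}$$
where $h(\infty,\cdot)=\bar e_{B_N}$. By reversibility, $h(y,x)=0$ if $y\notin U$ and $e(x)=0$. So $w_k$ has conditional density
$$\rho(y,w)=\kappa\,\frac{h(y,w(0))}{e(w(0))}$$
with respect to $\nu$. Sections 3.2 and 3.3 apply to both processes.

### 3.2 Invariant measure

As on the torus [ČT16], the two chains have exactly the same invariant measure.

**Lemma 3.1.** *The kernel $\Pi$ of $(Y_k)$ satisfies $\Pi(y,\cdot)\ge c\,\omega$ and $\omega\Pi=\omega$. Moreover,*
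$$\sum_y\omega(y)\rho(y,w)=1\quad(w\in\Sigma),\qquad\sum_y\omega(y)\,\mathbb E[\sigma_1-\sigma_0\mid Y_0=y]=1.$$
*Finally, $\mathbb E[e^{c(\sigma_1-\sigma_0)}\mid Y_0=y]\le C$. If the confined walk starts from $\pi$ or in $K_N$, then $\mathbb Ee^{c\sigma_0}\le C$.*

*Proof.* The function $x\mapsto\mathbf P_x^N(X_{H_{U^c}}=y')$ is harmonic in $U$, and $B$ is connected. By the Harnack inequality, this function is at least $c\,\omega(y')$ on $B_N$. Hence $\Pi(y,\cdot)\ge c\,\omega$, and $\Pi$ has a unique invariant law $\omega'$.

For the walk, the exponential moments follow from Lemma 2.1(3) with $A=B_N$ and $A=D_N\setminus U$. For the interlacements, $\sigma_1-\sigma_0$ is dominated by an exponential variable of mean $\kappa/\operatorname{cap}(B_N)\le C$.

We claim that excursions starting at $x$ occur at asymptotic rate $e(x)/\kappa$ per unit of clock. For the two-sided stationary walk, a visit to $x$ starts an excursion exactly when the reversed path leaves $U$ before returning to $B_N$. At a given time such a visit has probability $e(x)/M$, so the claim follows from the ergodic theorem.

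For the interlacements, we count per unit of label. First excursions of trajectories start at $x$ at rate $m(x)\mathbf P_x^\Psi(\bar H_{B_N}=\infty)$. By (1.1), the trajectories, once they have entered $B_N$, visit $y\in\partial U$ at rate $m(y)\mathbf P^\Psi_y(H_{B_N}<\infty)$. For a later excursion, decompose according to the preceding visit to $\partial U$, and reverse the path from that visit to $x$. Later excursions thus start at $x$ at rate
$$\sum_{y\in\partial U}m(x)\mathbf P_x^\Psi(H_{U^c}<\bar H_{B_N},\,X_{H_{U^c}}=y)\,\mathbf P^\Psi_y(H_{B_N}<\infty)=m(x)\mathbf P_x^\Psi(H_{U^c}<\bar H_{B_N}<\infty).$$
The two rates add up to $e(x)$, and the claim follows from the law of large numbers.

In both cases, then, $\sigma_k/k\to1$ and the starting points have limiting frequencies $e/\kappa$. The ergodic theorem for the excursion chain gives $\sum_y\omega'(y)h(y,\cdot)=e/\kappa$, and shows that the stationary mean clock increment is $1$. It follows that $\omega'=\omega'\Pi=\omega$, which completes the proof. ∎

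### 3.3 Uniform concentration of the soft local times

**Lemma 3.2.** *There are vectors $\mathbf a_y$ and $\mathbf b_w$ in a finite-dimensional Hilbert space, all of norm at most $C$, such that $\rho(y,w)=\mathbf a_y\cdot\mathbf b_w$ for every state $y$ and every $w\in\Sigma$. In particular, $\rho\le C$.*

*Proof.* By the invariance principle and (2.3), a walk started in $B_N$ leaves $U$ through any given collar with probability at least $c$. So $\omega$ gives mass at least $c$ to each collar. Chaining the Harnack inequality inside the collars, we obtain the following for $f\ge0$.

* (a) If $f$ is harmonic in $B_N^{4r}\setminus U'$, then $f\le C\omega(f)$ on $\partial U$.
* (b) If $f$ is harmonic in $B_N^{4r}\setminus B_N$, then $f\le C\omega(f)$ on the inner boundary of $U'$.

Let $h'(y,\cdot)$ be the law of the entrance point in $U'$ from $y$. This point is $\infty$ if $U'$ is never hit, or if $y=\infty$. The strong Markov property gives
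$$\rho(y,w)=\sum_zh'(y,z)\rho(z,w),$$
where $\rho(z,w)$ is defined by the same formula as $\rho(y,w)$.

Put $\mu=\sum_y\omega(y)h'(y,\cdot)+\delta_\infty$, omitting $\delta_\infty$ for the walk. By (a), $h'(y,z)\le C\mu(z)$. By (b) and Lemma 3.1, $\rho(z,w)\le C$ for $z$ in the inner boundary of $U'$. Also $\rho(\infty,w)\le\kappa/\operatorname{cap}(B_N)\le C$, because $e_{B_N}\le e$.

Since $\mu$ has mass at most $2$, the vectors $\mathbf a_y=h'(y,\cdot)/\mu$ and $\mathbf b_w=\rho(\cdot,w)$ of $L^2(\mu)$ have the required properties. ∎

We now generate the excursions by soft local times, with $\rho_k=\rho(Y_{k-1},\cdot)$.

**Proposition 3.3.** *For every value of $Y_0$, all $l\ge1$ and all $z>0$,*
$$\mathbb P\Big(\max_{k\le l}\Big\{\sup_{w\in\Sigma}|\Lambda_k(w)-k|+|\sigma_k-\sigma_0-k|\Big\}\ge z\Big)\le Ce^{-c\min(z,\,z^2/l)}.$$

*Proof.* Let $\bar{\mathbf a}=\sum_y\omega(y)\mathbf a_y$, so that $\bar{\mathbf a}\cdot\mathbf b_w=1$. In the Hilbert space $L^2(\mu)\oplus\mathbb R$, put
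$$\zeta_i=\big(\xi_i\mathbf a_{Y_{i-1}}-\bar{\mathbf a},\ \sigma_i-\sigma_{i-1}-1\big).$$
By Lemma 3.2, the quantity in braces is at most $C\|\zeta_1+\dots+\zeta_k\|$.

By Lemma 3.1, $\mathbb E[\zeta_i\mid\mathcal F_{i-1}]=f(Y_{i-1})$ for a vector-valued function $f$ with $\sup\|f\|\le C$ and $\omega(f)=0$. The bound $\Pi\ge c\,\omega$ gives $\sup\|\Pi^jf\|\le C(1-c)^j$. Hence $F=\sum_{j\ge0}\Pi^jf$ is bounded by $C$ and satisfies $F-\Pi F=f$.

The variables $d_i=\zeta_i+F(Y_i)-F(Y_{i-1})$ are therefore martingale differences, and $\mathbb E[e^{c\|d_i\|}\mid\mathcal F_{i-1}]\le C$. Their partial sums are within $C$ of those of the $\zeta_i$. For small $\theta$, (2.1) applies with $b=C\theta^2$. Choose $\theta=c\min(1,z/l)$. ∎

### 3.4 The finite time horizon

Fix $x\in K_N$ and $t'<\infty$. Let $\widetilde{\mathbf P}$ be the law of the SRW from $x$ conditioned to stay in $D_N$ up to time $t'$, and continued afterwards as the confined walk. Put $\mathfrak h_j=P^j(1/\phi_N)$. By (2.3), for $k\le t'$ the law of $(X_0,\dots,X_k)$ under $\widetilde{\mathbf P}$ has density
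$$\mathfrak h_{t'-k}(X_k)/\mathfrak h_{t'}(x)\tag{3.1}$$
with respect to its law under $\mathbf P^N_x$. For $t'=\infty$, set $\widetilde{\mathbf P}=\mathbf P_x^N$ and $\mathfrak h_\infty\equiv1$.

**Lemma 3.4.** *The following bounds hold uniformly in $x\in K_N$ and $t'$.*

1. *For all $j$: $\|\mathfrak h_j\|\le C$, $\mathfrak h_j\ge c$ on $D_N$, and $\mathfrak h_j\le C$ on $K_N$.*
2. *For $N^2\le k\le t'$, the laws of $(X_0,\dots,X_k)$ under $\widetilde{\mathbf P}$ and $\mathbf P_x^N$ are at total variation distance at most $Ce^{-c(t'-k)/N^2}$.*
3. *Under $\widetilde{\mathbf P}$, given the path up to time $\tau_i$, the law of $w_{i+1}$ is at most $C\nu$.*
4. *Under the same conditioning, $\sigma_{i+l}-\sigma_i\geq cl$ with probability at least $1-e^{-cl}$.*

*Proof.* (1) We have $\|1/\phi_N\|^2=|D_N|/N^d\le C$ and $1/\phi_N\ge c$, which gives the first two bounds. The third follows from (2.3) if $j\le N^2$, and from Lemma 2.1(2) otherwise.

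(2) The graph is bipartite, so the spectrum of $P$ is symmetric. Write $1/\phi_N=f_0+f_1$, where $f_0$ is the projection on the constant and parity functions. Then $\|P^jf_1\|\le Ce^{-cj/N^2}$. The parity of $X_k$ is deterministic, hence so is $P^{t'-k}f_0(X_k)$. By Lemma 2.1(2), $\mathfrak h_{t'-k}(X_k)$ is within $Ce^{-c(t'-k)/N^2}$ of a constant in $L^1(\mathbf P^N_x)$. Its mean is $\mathfrak h_{t'}(x)\ge c$, so the claim follows from (3.1).

(3) Let $y=Y_i$ and $j=t'-\tau_i$. If $j\le0$ or $j=\infty$, use Lemma 3.2. Otherwise, the conditional probability of $w$ is
$$\mathfrak h_j(y)^{-1}\,\mathbf E^N_y\big[\mathbf 1_{w_1=w}/\phi_N(X_j)\big].$$
We split the expectation into three parts.

* On $\{\tau_1\le j\}$, the Markov property at $\tau_1$ and (1) give a contribution at most $C\,\mathbf P_y^N(w_1=w)\le C\nu(w)$.
* On $\{\tau_1>j,\ X_j\in U\}$, we have $1/\phi_N(X_j)\le C$, and the same bound holds.
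* On $\{\tau_1>j,\ X_j\notin U\}$, the excursion has not begun at time $j$, and from $X_j$ the walk must pass through $\partial U$ to reach $B_N$. The Markov property at $j$ and Lemma 3.2 give a contribution at most $C\nu(w)\mathfrak h_j(y)$.

Since $\mathfrak h_j(y)\ge c$, this proves (3).

(4) By (2.3) and Doob's inequality, $\nu(\text{length}\le bN^2)\le Cb$ for $b\le1$. By (3), each clock increment therefore exceeds a fixed positive constant with conditional probability at least $1/2$. A binomial tail bound concludes. ∎

## 4. Coupling the walk with the tilted interlacements

### 4.1 Coupling with sprinkling: proof of Theorem 1.1

Let $\delta=\varepsilon/C_0$, where $C_0\ge12$ is a large constant. We may assume that $\delta^2n$ is large, since the statement is otherwise trivial.

Build the confined walk and the interlacements from the same Poisson process $\mathcal P$. By Proposition 3.3 and Lemma 3.1, with probability at least $1-Ce^{-c\delta^2n}$ both satisfy
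$$\sup_w|\Lambda_k(w)-k|\le\delta n\quad\text{and}\quad|\sigma_k-k|\le\delta n\qquad\text{for }0\le k\le4n.\tag{4.1}$$
On this event, the first $\lfloor4n\rfloor$ steps of each process use every point of height at most $3n$. They also include every excursion with $\sigma_{k-1}<3n$. The height $v_k$ used at such a step satisfies
$$|\sigma_k-v_k|\le2\delta n,\qquad|\sigma_{k-1}-v_k|\le3\delta n.\tag{4.2}$$
We match the excursions of the two processes that come from the same point of $\mathcal P$.

*Case (W1).* By stationarity, we may use the walk during $[t_0,t_0+t]$, where $t_0=\lceil\delta t\rceil$. By (4.1), $\tau_0\le t_0$. So every visit to $B_N$ in this window belongs to an excursion with $\sigma_{k-1}\le(1+2\delta)n$. By (4.2), its match has label at most $(1+7\delta)u\le(1+\varepsilon)u$.

Conversely, consider an interlacement excursion with label in $[7\delta u,(1-5\delta)u]$. Its height lies in $[5\delta n,(1-3\delta)n]$. Its match therefore has $\sigma_{k-1}\ge2\delta n$ and $\sigma_k\le n$, and it lies inside the window.

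Now exchange the adjacent label intervals $[0,7\delta u)$ and $[7\delta u,(1-5\delta)u)$. This preserves the law of the interlacements. Since $1-12\delta\ge1-\varepsilon$, both local time inequalities follow.

*Case (W2).* Put $k_0=\lfloor(1-2\delta)n\rfloor$. Keep the confined walk up to time $\tau_{k_0}$, and continue the soft local time construction with the conditional laws of $\widetilde{\mathbf P}$.

The total variation distance between the resulting law and $\widetilde{\mathbf P}$ equals the distance between the two laws of the path stopped at $\tau_{k_0}$. On (4.1), $\tau_{k_0}\le(1-\delta)t$. By Lemma 3.4(2), this distance is at most $Ce^{-c\delta^2n}$. It thus suffices to treat the walk we have built.

An interlacement excursion with label at most $(1-6\delta)u$ has height at most $(1-4\delta)n$. The walk uses this point among its first $k_0$ excursions, hence before time $t$. This gives the lower inequality.

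For the upper one, note that $\sigma_{k_0}\ge(1-4\delta)n$. Take $l=\lceil C\delta n\rceil$ with $C$ large. By Lemma 3.4(4) and a Chernoff bound, outside an event of probability $Ce^{-c\delta n}$ we have
$$\sigma_{k_0+l}>n\qquad\text{and}\qquad\xi_{k_0+1}+\dots+\xi_{k_0+l}\le2l.$$
By Lemma 3.4(3), every excursion begun by time $t$ then has height at most $(1+C'\delta)n$. For $C_0$ large, its match has label at most $(1+\varepsilon)u$. The walk does not visit $B_N$ before $\tau_0$, so the upper inequality follows.

Since $\delta^2n\asymp\varepsilon^2t/N^2$, the theorem is proved. ∎

The assumption that the walk starts outside $B_N^a$ was used only to exclude visits to $B_N$ before $\tau_0$. This justifies the last claim of Remark 1.4.

### 4.2 Coupling without sprinkling: proof of Theorem 1.3

If $t>N^{d+1}$, both sets equal $B_N$ with probability at least $1-e^{-cN}$, by (1.2), (2.4) and Theorem 1.1. So assume that $t\le N^{d+1}$. We call a quantity *negligible* if it is at most $Ce^{-c\log^2N}$.

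For $f:\Sigma\to\mathbb R$, let $V(f)$ be the set of sites of $B_N$ visited by no $w$ with $(w,v)\in\mathcal P$ and $v\le f(w)$. We show that the vacant set in $B_N$ of each process is within $CN^{-\eta/2}\log^2N$ of $V(n)$ in total variation. This implies the theorem. We begin with the confined walk and the interlacements.

*Step 1: the vacant set is rarely hit.* Let $q(A)=\nu(w\text{ visits }A)$. By the proof of Lemma 3.1, $\kappa q(\{x\})$ is the mean number of interlacement excursions visiting $x$ per unit of label. It lies between the corresponding numbers of trajectories and of visits:
$$\operatorname{cap}(x)\le\kappa q(\{x\})\le m(x).$$
Put $\beta=\eta/10$ and $A_*=V((1-2\beta)n)$. Since $(1-2\beta)(1+\eta)\ge1+3\eta/5$, (2.4) gives
$$\mathbb P(x\in A_*)\le e^{-(1-2\beta)u\operatorname{cap}(x)}\le N^{-2-\eta},\qquad\mathbb E\,q(A_*)\le\sum_{x\in B_N}q(\{x\})N^{-2-\eta}\le CN^{-\eta}.\tag{4.3}$$

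*Step 2: the scales.* Let $n_j=\beta^jn$ and $z_j=\sqrt{n_j}\log N$. Let $J$ be the largest index with $n_J\ge\log^4N$. Then $1\le J\le C\log N$, and $z_j\le n_j/\log N$ for $j\le J$.

Define stopping indices by $k_0=0$ and
$$\alpha_j=n-\sigma_{k_j},\qquad l_j=\lfloor(\alpha_j-n_{j+1})^+\rfloor,\qquad k_{j+1}=k_j+l_j.$$
Thus $\alpha_j$ is the clock remaining after $k_j$ excursions. Let $E_0=\{\sigma_0\le\log^2N\}$, and let $E_{j+1}$ be the intersection of $E_j$ with the event
$$\sup_w|\Lambda_{k_{j+1}}(w)-\Lambda_{k_j}(w)-l_j|+|\sigma_{k_{j+1}}-\sigma_{k_j}-l_j|\le z_j.$$

By induction, $|\alpha_j-n_j|\le Cn_j/\log N$ on $E_j$, because $|\alpha_{j+1}-n_{j+1}|\le z_j+1$ on $E_{j+1}$. In particular $l_j\le2n_j$ on $E_j$. Proposition 3.3, applied after step $k_j$, then shows that $\mathbb P(E_J^c)$ is negligible.

Put $A_j=V(\Lambda_{k_j})$, the set left vacant by the first $k_j$ excursions. On $E_1$ we have $\Lambda_{k_1}\ge(1-2\beta)n$, so $A_j\subset A_*$ for all $j\ge1$.

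*Step 3: interpolation.* Put $W_j=V(\Lambda_{k_j}+\alpha_j)$. For $j<J$, condition on $\mathcal F_{k_{j+1}}$ and suppose that $E_{j+1}$ holds. Then
$$\Lambda_{k_j}+\alpha_j=\Lambda_{k_{j+1}}+\alpha_{j+1}+\Delta,\qquad\sup_w|\Delta(w)|\le z_j\le\alpha_{j+1},$$
where the function $\Delta$ is $\mathcal F_{k_{j+1}}$-measurable.

The points above $\Lambda_{k_{j+1}}$ form a fresh Poisson process. So $W_j$ and $W_{j+1}$ are obtained from $A_{j+1}$ by deleting the sites visited by Poisson families of excursions, with respective intensities $(\alpha_{j+1}+\Delta)\nu$ and $\alpha_{j+1}\nu$. Only excursions that visit $A_{j+1}$ matter. By (2.2), the two conditional laws are at distance at most
$$z_j\sqrt{q(A_{j+1})/\alpha_{j+1}}\le C\log N\sqrt{q(A_{j+1})}.$$
Take expectations, use (4.3) and sum over $j$. The laws of $W_0$ and $W_J$ are at distance at most $CN^{-\eta/2}\log^2N$.

*Step 4: the two ends.* The path up to time $\tau_0$ is independent of $\mathcal P$. Hence $W_0=V(n-\sigma_0)$ differs from $V(n)$ with probability at most $\log^2N\cdot\mathbb Eq(A_*)$, up to a negligible term. Similarly, $W_J$ differs from $A_J$ with probability at most $2n_J\mathbb Eq(A_*)$, up to a negligible term.

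It remains to compare $A_J$ with the true vacant set. On $E_J$, the first $k_J$ excursions have clock less than $n$. By Proposition 3.3, apart from a negligible event, at most $Cn_J$ further excursions contribute. By Lemma 3.2, each of them visits $A_J$ with conditional probability at most $Cq(A_J)$. Also, the path before $\tau_0$ meets $A_*$ with probability at most $\mathbb E[\tau_0]N^{-2-\eta}\le CN^{-\eta}$. All the errors in this step are thus $O(N^{-\eta}\log^4N)$.

*Step 5: finite horizon.* Use the confined walk up to the stopping time $\tau_{k_J}$, and continue with the conditional laws of $\widetilde{\mathbf P}$. On $E_J$ we have $\tau_{k_J}\le t-cN^2\log^4N$. As in Section 4.1, Lemma 3.4(2) shows that the resulting law is at negligible distance from $\widetilde{\mathbf P}$. Steps 1–3 are unchanged. In Step 4, Lemma 3.4(3) and (4) replace Lemma 3.2 and Proposition 3.3. ∎

## 5. Optimality of the coupling

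We compare the probabilities that the walk and the interlacements avoid a sparse set. They agree to first order but not to second order, and a second moment argument turns this into a bound for every coupling. Write $T=t/N^2$.

### 5.1 Comparison of the Green functions

Let $\mathcal Z$ be the operator equal to $(I-P)^{-1}$ on functions of $\pi$-mean zero, and to $0$ on constants. Its norm is at most $CN^2$, and for every $j$,
$$\mathcal Zf=\sum_{k<j}\big(P^kf-\pi(f)\big)+\mathcal ZP^jf.\tag{5.1}$$
Define the symmetric kernels
$$Z(x,y)=\frac{\mathcal Z\mathbf 1_y(x)}{m(y)},\qquad\Gamma=N^{d-2}(G-Z).$$

**Lemma 5.1.** *We have $|\Gamma|\le C$ on $B_N\times B_N$. For each $\theta>0$ there is $\varrho>0$, independent of $N$, such that $\Gamma$ changes by at most $\theta/2$ when its arguments move within $B_N$ by at most $2\varrho N$. For each ball $O'\subset B$ there is $c_1>0$, independent of $N$, such that $|\Gamma(x_1,x_2)|\ge c_1$ for some $x_1,x_2\in O'_N$.*

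*Proof.* Let $x,y\in K_N$ and $p_x=P^{N^2}(x,\cdot)/\pi$. By (5.1),
$$Z(x,y)=\sum_{k<2N^2}\Big(\frac{P^k(x,y)}{m(y)}-\frac1M\Big)+\frac{\langle p_x,\mathcal Zp_y\rangle}M.$$
Lemma 2.1 gives $|Z(x,y)|\le C(1+|x-y|)^{2-d}$. Hence $|\Gamma|\le C$ on $\partial U\times B_N$.

For $y\in B_N$, we have $(I-P)\Gamma(\cdot,y)=N^{d-2}/M$ on $U$. If $\tau$ is the exit time from a subset of $U$, optional stopping gives
$$\Gamma(x,y)=\mathbf E_x^N\Gamma(X_\tau,y)+\frac{\mathbf E^N_x\tau}{\lambda_NN^2}.\tag{5.2}$$
Taking $\tau=H_{U^c}$ shows that $|\Gamma|\le C$ on $U\times B_N$.

Next, let $\tau$ be the exit time from a ball of radius $\sqrt\varrho N$ centred in $B_N$, with $\varrho$ small. In that ball, the first term of (5.2) is bounded and harmonic in $x$, and the second is $O(\varrho)$. The Hölder estimate and the symmetry of $\Gamma$ give the second claim.

Finally, let $x_1$ be a lattice point nearest to the centre of $NO'$. Let $\tau$ be the exit time from the ball around $x_1$ with half the radius of $NO'$. By (5.2), $\Gamma(x_1,x_1)-\mathbf E^N_{x_1}\Gamma(X_\tau,x_1)\ge2c_1$ for some $c_1>0$. So we can take for $x_2$ either $x_1$ or a possible value of $X_\tau$. ∎

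### 5.2 Avoiding a sparse set

For an integer $L\le N$, put $s=N^2/L^d$. A set is *$L$-separated* if its points are at mutual distance at least $L$. An $L$-separated set $A\subset B_N$ satisfies
$$|A|\le CsN^{d-2},\qquad\sum_{y\in A,\ |y-x|\ge L}G(x,y)\le Cs\quad(x\in B_N).\tag{5.3}$$

**Proposition 5.2.** *Let $t\ge N^2$ and $s\le c$. Let $A\subset B_N$ be a nonempty union of two $L$-separated sets. There is a probability measure $\mu_A$ on $A$ such that, with*
$$\Theta_A=N^{2-d}\sum_{x,y\in A}e_A(x)\Gamma(x,y)\mu_A(y)=O(s),$$
*we have*
$$\log\mathbb P(\mathcal R(t)\cap A=\varnothing)=-u\operatorname{cap}(A)(1+\Theta_A)+O\big(1+s^2T\sqrt{s+1/N}\big).$$

*Proof. Step 1: the principal eigenfunction.* Write $\gamma=\gamma_A$. The test function $\mathbf 1_{A^c}$ gives $\gamma\le2\pi(A)\le CsN^{-2}$.

Let $\psi\ge0$ be a principal eigenfunction of $P_A$, vanishing on $A$, with $\pi(\psi)=1$. The spectral gap gives
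$$cN^{-2}\|\psi-1\|^2\le\gamma\|\psi\|^2=\gamma(1+\|\psi-1\|^2).$$
For small $s$, it follows that
$$\|\psi-1\|^2\le Cs.\tag{5.4}$$

*Step 2: reduction to the eigenvalue.* We show that
$$\mathbb P(\mathcal R(t)\cap A=\varnothing)\asymp(1-\gamma)^t.\tag{5.5}$$
Let $f_k(y)=\mathbf P^N_y(H_A>k)$, so that $\|f_k\|\le(1-\gamma)^k$. For even $k$, the spectral decomposition of $P_A$ gives $\pi(f_k)\ge(1-\gamma)^k/\|\psi\|^2$. By monotonicity in $k$ and (5.4), $\pi(f_k)\ge(1-Cs)(1-\gamma)^k$ for all $k$. This proves (5.5) for (W1). It also gives
$$\|(1-\gamma)^{-k}f_k-1\|^2\le Cs.\tag{5.6}$$

For (W2) started at $x$, let $p$ be the density of $\mathbf P_x^N(X_{N^2}\in\cdot\,,H_A>N^2)$ with respect to $\pi$. Lemma 2.1(2) gives $\|p\|\le C$. Since $x$ is at distance at least $aN$ from $A$, Lemma 2.1(1) gives $\pi(p)\ge1-C|A|N^{2-d}\ge1-Cs$. By (3.1),
$$\widetilde{\mathbf P}(H_A>t)=\langle p,P_A^{t-N^2}\mathfrak h_{t'-t}\rangle/\mathfrak h_{t'}(x).$$
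By Lemma 3.4(1), this is at most $C(1-\gamma)^{t-N^2}$ and at least $c\langle p,f_{t-N^2}\rangle$. By (5.6), the last quantity is at least $c(1-C\sqrt s)(1-\gamma)^{t-N^2}$. As $\gamma N^2\le Cs$, (5.5) follows.

*Step 3: an identity for the eigenvalue.* The function $\gamma\psi-(I-P)\psi$ vanishes outside $A$ and equals $P\psi\geq 0$ on $A$. Its $\pi$-mean is $\gamma$. We may therefore write it as $\gamma M\mu_A/m$, where $\mu_A$ is a probability measure on $A$. Applying $\mathcal Z$ gives
$$\gamma\,\mathcal Z\psi(x)-\psi(x)+1=\gamma M\sum_yZ(x,y)\mu_A(y).$$
Sum this against $e_A(x)$. We have $\psi=0$ on $A$, and $\sum_{x,y}e_A(x)G(x,y)\mu_A(y)=1$ by (1.1). With $f=e_A/m$, we obtain
$$\frac{\operatorname{cap}(A)}{\gamma M}=1-\Theta_A-\langle\mathcal Zf,\psi-1\rangle.\tag{5.7}$$

*Step 4: the error term.* We have $0\le f\le\mathbf 1_A$, so Lemma 2.1(2) gives $\|P^{N^2}f\|\le C\pi(A)$. By (5.1),
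$$\|\mathcal Zf\|\le\Big\|\sum_{k<N^2}P^k\mathbf 1_A\Big\|+Cs.$$
For $x\in A$ and $k\le2N^2$, separation and Lemma 2.1(1) give $P^k(x,A)\le C((k+1)^{-d/2}+L^{-d})$. Hence
$$\Big\|\sum_{k<N^2}P^k\mathbf 1_A\Big\|^2\le\sum_{k<2N^2}(k+1)\langle\mathbf 1_A,P^k\mathbf 1_A\rangle\le C\pi(A)\big(N+N^4L^{-d}\big)\le Cs\Big(\frac1N+s\Big).$$
With (5.4), the last term of (5.7) is $O(s\sqrt{s+1/N})$. Also $\Theta_A=O(s)$, by Lemma 5.1 and (5.3). Thus
$$t\gamma=u\operatorname{cap}(A)\Big(1+\Theta_A+O\big(s\sqrt{s+1/N}\big)\Big).$$
Since $u\operatorname{cap}(A)\le CsT$ and $t\gamma^2\le Cs^2T/N^2$, the proposition follows from (5.5). ∎

### 5.3 Proof of Theorem 1.2

Put $\chi(x,y)=\operatorname{cap}(x)+\operatorname{cap}(y)-\operatorname{cap}(\{x,y\})$. By the monotonicity of the capacity and (2.5),
$$0\le\chi(x,y)\le\min\big\{\operatorname{cap}(x),\ C(1+|x-y|)^{2-d}\big\}.\tag{5.8}$$
Choose a ball $O\subset B$ on which $\varphi^2\le(1+\eta/2)\min_B\varphi^2$. Since $t\le(1-\eta)t^*_N$, (2.4) gives
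$$u\le C\log N,\qquad e^{u\operatorname{cap}(x)}\le N^{2-\eta}\quad(x\in O_N).\tag{5.9}$$

*Step 1: sets on which $\Theta_A$ has a fixed sign.* Suppose that $s$ and $L/N$ are small enough. We claim that there are a sign $\varsigma\in\{-1,1\}$ and cubes $Q_1,\dots,Q_I\subset O_N$ with the following properties. The cubes are of the form $2Lz+\{0,\dots,L-1\}^d$ with $z\in\mathbb Z^d$, and $I\asymp sN^{d-2}$. Every *transversal* $A$, meaning a set made of one point from each cube, satisfies
$$\operatorname{cap}(A)\ge csN^{d-2},\qquad\varsigma\,\Theta_A\ge c_3s,\tag{5.10}$$
for a constant $c_3\in(0,1]$.

First note that for an $L$-separated set $A$ and $x\in A$, (1.1) and (5.3) give $1\le Ce_A(x)+Cs$. So $c\le e_A\le C$ on $A$. In particular, any half of the points of $A$ has $\bar e_A$-mass at least some constant $c_2\in(0,1/2]$.

Apply Lemma 5.1 to the ball $O'$ concentric with $O$ and of half its radius, obtaining $x_1,x_2$ and $c_1$. Put $\theta=c_1c_2/2$, and take the corresponding $\varrho$ smaller than a quarter of the radius of $O$. A ball of radius $\varrho N$ contains of order $(N/L)^d=sN^{d-2}$ cubes of the given form. There are two cases.

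* Suppose that $|\Gamma(x_i,x_i)|\ge\theta$ for some $i$. Take the cubes contained in the ball of radius $\varrho N$ around $x_i$, and let $\varsigma$ be the sign of $\Gamma(x_i,x_i)$. Then $\varsigma\Gamma\ge\theta/2$ on $A\times A$.
* Otherwise $|\Gamma(x_1,x_2)-\Gamma(x_1,x_1)|>\theta/2$, so the balls of radius $\varrho N$ around $x_1$ and $x_2$ are disjoint. Take equally many cubes in each, as many as possible, and let $\varsigma$ be the sign of $\Gamma(x_1,x_2)$. For every $y\in A$,
$$\varsigma\sum_x\bar e_A(x)\Gamma(x,y)\ge c_1c_2-\theta-\theta/2=\theta/2.$$

In both cases $\varsigma\Theta_A\ge N^{2-d}\operatorname{cap}(A)\,\theta/2$, whatever the measure $\mu_A$ is. This proves (5.10).

*Step 2: choice of the scale.* Let $C_1$ be a large constant, and put
$$s'=\max\big(2\varepsilon/c_3,\ C_1T^{-1/2}\big),\qquad L=\lfloor(N^2/s')^{1/d}\rfloor.$$
Assume for now that $T\ge T_0$, where $T_0$ is a large constant chosen after $C_1$. Then $s'\le s\le2s'$, and $s$ is as small as we wish when $\varepsilon\le c$. Also $(L/N)^d\le N^{2-d}\sqrt T\to0$. So Step 1 applies, and
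$$C_1^2\le s^2T\le C(1+\varepsilon^2T).$$

Define
$$(\mathcal X,\mathcal X')=\begin{cases}\big(\mathcal R(t),\ \mathscr I_\Psi((1+\varepsilon)u)\big)&\text{if }\varsigma=1,\\ \big(\mathscr I_\Psi((1-\varepsilon)u),\ \mathcal R(t)\big)&\text{if }\varsigma=-1.\end{cases}$$
In either case, (1.3) requires $\mathcal X\cap B_N\subset\mathcal X'$. However, Proposition 5.2, (1.2) and (5.10) show that every transversal $A$ satisfies
$$\log\frac{\mathbb P(\mathcal X\cap A=\varnothing)}{\mathbb P(\mathcal X'\cap A=\varnothing)}\le-u\operatorname{cap}(A)(\varsigma\Theta_A-\varepsilon)+C\big(1+s^2T\sqrt{s+1/N}\big)\le-\log2.\tag{5.11}$$
The last step holds because the first term is at most $-cs^2T$, while $s$ is small and $s^2T$ is large.

Since $\varepsilon\le s$, Proposition 5.2 and (1.2) also show that every union $A$ of two transversals satisfies
$$\mathbb P(\mathcal X'\cap A=\varnothing)=\exp\big(-u\operatorname{cap}(A)+O(s^2T)\big).\tag{5.12}$$

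*Step 3: a monotone test function.* Let $\mathsf x_i,\mathsf x_i'$ be independent uniform points of $Q_i$, for $i\le I$, and write $\mathsf E$ for the expectation over them. For $E\subset\mathbb Z^d$, define
$$F(E)=\mathsf E\prod_{i\le I}e^{u\operatorname{cap}(\mathsf x_i)}\mathbf 1_{\mathsf x_i\notin E}.$$
This is a non-increasing function of $E\cap B_N$. By (5.11), $\mathbb EF(\mathcal X)\le\frac12\mathbb EF(\mathcal X')$.

Consider a coupling in which (1.3) fails with probability $\mathfrak p$. When (1.3) holds, $F(\mathcal X')\le F(\mathcal X)$. The Cauchy–Schwarz inequality gives
$$\mathbb EF(\mathcal X')\le\mathbb EF(\mathcal X)+\sqrt{\mathfrak p\,\mathbb E[F(\mathcal X')^2]},$$
and therefore
$$\mathfrak p\ge\frac{(\mathbb EF(\mathcal X'))^2}{4\,\mathbb E[F(\mathcal X')^2]}.\tag{5.13}$$

*Step 4: the two moments.* By (5.12) and the subadditivity of the capacity, $\mathbb EF(\mathcal X')\ge e^{-Cs^2T}$.

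For the second moment, apply (2.5) to the sets $\{\mathsf x_i,\mathsf x_i'\}$. By (5.3), the capacity of their union is at least $\sum_i\operatorname{cap}(\{\mathsf x_i,\mathsf x_i'\})-CsI$. Since $usI\le Cs^2T$, (5.12) gives
$$\mathbb E[F(\mathcal X')^2]\le e^{Cs^2T}\prod_{i\le I}\mathsf E\,e^{u\chi(\mathsf x_i,\mathsf x_i')}.$$
By (5.8) and (5.9), $e^{u\chi(x,y)}\le N^{2-\eta}$ for all $x,y\in O_N$, and $e^{u\chi(x,y)}\le C$ if moreover $|x-y|\ge\log N$. Using $e^z-1\le ze^z$ and summing $(1+|x-y|)^{2-d}$ over the two ranges of distances, we get
$$\mathsf E\,e^{u\chi(\mathsf x_i,\mathsf x'_i)}-1\le CuL^{-d}\big(N^{2-\eta}\log^2N+L^2\big)\le Cus.$$
Hence $\mathbb E[F(\mathcal X')^2]\le e^{Cs^2T}$. By (5.13),
$$\mathfrak p\ge\tfrac14e^{-Cs^2T}\ge c\,e^{-C\varepsilon^2T}.$$

*Step 5: the case $1\le T\le T_0$.* Here $|\mathcal R(t)|\le2T_0N^2$. Let $S_k$ be the number of sites of $B_N$ visited by $k$ independent tilted walks started from $\bar e_{B_N}$. One such walk visits $x$ with probability $\operatorname{cap}(x)/\operatorname{cap}(B_N)\asymp N^{2-d}$. It visits both $x$ and $y$ with probability $\chi(x,y)/\operatorname{cap}(B_N)$.

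For fixed $k$ and large $N$, it follows that $\mathbb ES_k\ge ckN^2$ and, by (5.8), that $\mathbb ES_k^2\le Ck^2N^4$. Choose $k$ large in terms of $T_0$. The Paley–Zygmund inequality gives $\mathbb P(S_k>2T_0N^2)\ge c$.

Since $(1-\varepsilon)u\operatorname{cap}(B_N)\ge c$, at least $k$ trajectories with label at most $(1-\varepsilon)u$ hit $B_N$, with probability bounded below. So the first inclusion in (1.3) fails with probability at least $c$, under any coupling. ∎
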